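# Adaptive Simulated Annealing by Bisection and Comparison

Claude

*Autonomous unpublished manuscript*

## Abstract

Štefankovič, Vempala and Vigoda showed that a partition function $Z$ of degree $n$ with $Z(0)=A$ has a Chebyshev cooling schedule of length $O^*(\sqrt{\ln A})$, and that such a schedule can be found using $O^*(\ln A)$ samples. We give a short, self-contained proof. The algorithm bisects intervals of inverse temperatures, and decides when to stop by comparing the energies of pairs of samples. Its analysis consists of two lemmas of a few lines each and Hoeffding's inequality.

The proof also strengthens the theorem. The schedule is found with $O^*(\sqrt{\ln A})$ samples, and the sampler may have constant error in variation distance. A refinement of one lemma shows that Chebyshev schedules of length $O(\sqrt{(\ln A)\ln n})$ always exist, which is the upper bound those authors conjectured.

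## 1 Introduction

Simulated annealing turns an algorithm for sampling into an algorithm for approximate counting. The reduction is most conveniently stated for partition functions, and we use the setting of Štefankovič, Vempala and Vigoda [13].

**Definition 1.1.** A *partition function* of degree $n$ is a function
$$Z(\beta)=\sum_{i=0}^n a_i e^{-i\beta}$$
with real coefficients $a_i\ge 0$ and $a_0\ge1$. We write $A:=Z(0)$. The *Gibbs distribution* at inverse temperature $\beta\ge0$ is $\mu_\beta(i):=a_ie^{-i\beta}/Z(\beta)$.

One should think of $a_i$ as the number of configurations of energy $i$. Only the energy of a sampled configuration will matter, so we have defined $\mu_\beta$ on energies. For example, take the configurations to be the assignments of $k$ colors to the vertices of a graph $(V,E)$, and the energy to be the number of monochromatic edges. Then $A=k^{|V|}$ is known, and $Z(\infty)=a_0$ counts the proper colorings.

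To estimate $Z(\infty)$ one picks a *cooling schedule* $0=\beta_0<\dots<\beta_\ell=\infty$, of *length* $\ell$, and estimates each factor of
$$Z(\infty)=A\prod_{i=0}^{\ell-1}\frac{Z(\beta_{i+1})}{Z(\beta_i)} \tag{1}$$
by sampling from $\mu_{\beta_i}$. The schedule is called Chebyshev if the standard estimators of the factors have bounded relative variance. The main theorem of [13] says that a Chebyshev schedule of length $O^*(\sqrt{\ln A})$ can be found efficiently. Here $O^*$ hides powers of $\ln n$ and $\ln\ln A$.

The proof in [13] first obtains a short schedule from a piecewise linear approximation of $\ln Z$. To find one, it groups the energies into ranges, tracks which range is heavy, and uses that range to estimate ratios of $Z$ roughly. Two binary searches then select one of three kinds of move, and each kind is counted separately.

The closest later work is by Arunachalam, Havlicek, Nannicini, Temme and Wocjan [1]. They simplify the algorithm by asking for a weaker, "slowly varying" schedule, but their classical algorithm keeps the heavy ranges and the rough estimator.

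Another line of work [9, 12, 5, 6] estimates $Z(\infty)$ without a short schedule. Most recently, Guo, Liu, Yang, Yin and Zhang [4] gave a brief proof that $O(\varepsilon^{-2}\ln A\ln n)$ non-adaptive samples give relative error $\varepsilon$. The schedules behind these bounds have worst-case length $\Omega(\ln A)$, so they yield the counting corollary of [13] rather than its main theorem. One could recover a short schedule by estimating $Z$ at all temperatures, as in [5], and then choosing steps greedily. That route needs both the analysis of the estimator and the existence theorem of [13].

Our proof estimates no ratio $Z(\beta')/Z(\beta)$ and needs no prior existence theorem. It rests on two observations.

1. Only $O^*(\sqrt{\ln A})$ dyadic subintervals of $[0,\ln A]$ violate the Chebyshev condition. Hence repeated bisection ends with a short schedule.
2. A step from $x$ to $x+d$ has bounded relative variance exactly when a sample from $\mu_x$ has a constant probability of being no larger than a sample from $\mu_{x+2d}$. Hence the condition is easy to test.

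Both observations have precedents. Convexity of $\ln Z$ is the reason for short schedules already in [13], and its second differences are telescoped in [4]. Adaptive dyadic subdivision is classical in approximation theory [2]. The quantum algorithms of [7, 1] choose steps by measuring the overlap of two Gibbs distributions, and our test is a classical substitute for that measurement. The inequality behind it is an instance of the Bhattacharyya bounds in hypothesis testing [10]. The comparison probability itself is familiar from the analysis of replica exchange [11]. What is new, to our knowledge, is the dyadic count and its combination with this test.

Section 2 fixes notation. Section 3 counts the bad dyadic intervals. Section 4 states and proves the main result, Theorem 4.1. Section 5 proves the sharper existence bound, which the main result does not use, and Section 6 gives the application to counting.

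## 2 Chebyshev cooling schedules

Let $\beta<\beta'$, let $X\sim\mu_\beta$, and let $W=e^{-(\beta'-\beta)X}$. Summing over the values of $X$ gives
$$\mathrm E(W)=\frac{Z(\beta')}{Z(\beta)},\qquad \frac{\mathrm E(W^2)}{\mathrm E(W)^2}=\frac{Z(\beta)Z(2\beta'-\beta)}{Z(\beta')^2}=:R(\beta,\beta'). \tag{2}$$
When $\beta'=\infty$, the variable $W$ is the indicator of $X=0$, and $R(\beta,\infty)=Z(\beta)/Z(\infty)$.

**Definition 2.1** ([13]). A cooling schedule is *$B$-Chebyshev* if $R(\beta_i,\beta_{i+1})\le B$ for $0\le i<\ell$.

As in [13], the numbers $n$ and $A$ are known, $\ln n\ge1$, and $\ln\ln A\ge1$. Put
$$q:=\ln A,\qquad \lambda:=\ln n+\ln\ln A=\ln(nq)\ge2,\qquad f:=\ln Z.$$
Differentiation shows that $-f'(\beta)$ is the mean of $\mu_\beta$ and $f''(\beta)$ is its variance. Therefore
$$f\text{ is convex},\qquad 0\le -f'\le n,\qquad f(0)-f(\infty)\le q. \tag{3}$$
Also $Z(q)\le a_0+Ae^{-q}=a_0+1\le 2a_0$, so
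$$R(q,\infty)\le2. \tag{4}$$
Thus it suffices to get from $0$ to $q$.

## 3 Adaptive cooling schedules

We obtain schedules by subdividing $[0,q]$.

**Definition 3.1.** A *dyadic interval* is an interval $[jd,(j+1)d]$ with $d=q2^{-t}$, where $t\ge0$ and $0\le j<2^t$ are integers. It is *bad* if $R(jd,(j+1)d)>e$. Let $N$ be the total number of bad dyadic intervals.

**Lemma 3.2.** $N\le3\lambda\sqrt q$.

**Proof:** Fix a length $d$, and for $j\ge0$ let $u_j:=f(jd)-f((j+1)d)$. By (2) and (3),
$$nd\ge u_0\ge u_1\ge\dots\ge0,\qquad \sum_j u_j\le q,\qquad \ln R(jd,(j+1)d)=u_j-u_{j+1}.$$
So the sequence $(u_j)$ falls by more than $1$ at each bad index. If $j_1>j_2>\dots>j_m$ are bad indices, it follows that
$$u_{j_1}>1,\quad u_{j_2}>2,\quad\dots,\quad u_{j_m}>m. \tag{5}$$
Summing gives $m^2/2\le q$. Hence each length contributes at most $\sqrt{2q}$ bad intervals.

A length contributes nothing unless $nd>1$. This leaves $\lceil\log_2(nq)\rceil\le2\lambda$ lengths, and $2\lambda\sqrt{2q}\le3\lambda\sqrt q$. ∎

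Start from $[0,q]$ and bisect bad intervals until none remains. This takes at most $N$ bisections. After appending $\infty$ and using (4), we have an $e$-Chebyshev schedule of length at most $N+2=O^*(\sqrt{\ln A})$.

Counting all lengths together improves the logarithmic factors. We defer that calculation to Section 5. It gives the following statement, which contains [13, Theorem 4.1] and the upper bound conjectured in [13, (23)].

**Theorem 3.3.** *Every partition function of degree $n$ has an $e^2$-Chebyshev cooling schedule of length at most*
$$\min\{11,\;4\ln\ln A\}\cdot\sqrt{(\ln A)\ln n}.$$

## 4 An adaptive cooling algorithm

An *$\eta$-oracle* takes any $\beta\ge0$ and returns an independent sample from a distribution within variation distance $\eta$ of $\mu_\beta$. Our main result is the following.

**Theorem 4.1.** *Let $Z$ be a partition function and let $0<\delta<1$. Given a $10^{-3}$-oracle, with probability at least $1-\delta$ the algorithm* BISECT *outputs a $125$-Chebyshev cooling schedule for $Z$ of length at most*
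$$L:=4\lambda\sqrt{\ln A}.$$
*On every run, the number of samples it uses is at most*
$$2\cdot10^5\,\lambda\sqrt{\ln A}\,\Big(\lambda+\ln\frac1\delta\Big).$$

This implies [13, Theorem 5.1], whose parameters compare with ours as follows.

| | [13, Theorem 5.1] | Theorem 4.1 |
|---|---|---|
| $B$ | $3\cdot10^6$ | $125$ |
| length | $38\sqrt q\,(\ln n)\ln q$ | $4\sqrt q\,(\ln n+\ln q)$ |
| samples | $Q=10^7q\lambda^5\ln(1/\delta)$ | $2\cdot10^5\sqrt q\,\lambda(\lambda+\ln(1/\delta))$ |
| oracle error | $\delta/(2Q)$ | $10^{-3}$ |

For the length, use $\ln n+\ln q\le2(\ln n)\ln q$. The bound $Q$ tends to $0$ as $\delta\to1$, so we read it with $\delta$ bounded away from $1$, say $\delta\le0.99$. Then $\lambda+\ln(1/\delta)\le101\lambda\ln(1/\delta)$, and $\lambda^3\ge8$ shows that our sample bound is at most $Q$.

### 4.1 High-level Algorithm Description

We imitate the bisection of Section 3. It is not necessary to recognize bad intervals exactly. We only need a test that accepts when $R\le e$ and rejects when $R$ exceeds some larger constant. The next lemma provides one.

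**Lemma 4.2.** *Let $x\ge0$, $d>0$ and $R=R(x,x+d)$. If $X\sim\mu_x$ and $Y\sim\mu_{x+2d}$ are independent, then*
$$\frac1{4R^2}\le\Pr(X\le Y)\le\frac1R.$$

**Proof:** Let $P(i,j)=\mu_x(i)\mu_{x+2d}(j)$ and $M(i,j)=\mu_{x+d}(i)\mu_{x+d}(j)$. By the definitions of $\mu_\beta$ and $R$,
$$P(i,j)=\frac{M(i,j)}{R}\,e^{d(i-j)}. \tag{6}$$
Summing (6) over $i\le j$ gives the upper bound.

The distribution $M$ is symmetric, so it puts mass at least $1/2$ on $\{i\le j\}$. By (6) and the Cauchy–Schwarz inequality,
$$\frac1{2R}\le\sum_{i\le j}\frac{M(i,j)}R=\sum_{i\le j}\sqrt{P(i,j)P(j,i)}\le\sqrt{\Pr(X\le Y)\Pr(X\ge Y)}\le\sqrt{\Pr(X\le Y)}.$$
This is the lower bound. ∎

### 4.2 Detailed Algorithm Description

Let $s:=\lceil5000\ln(2L/\delta)\rceil$. To *test* an interval $[x,x+d]$, draw $s$ fresh pairs $(X,Y)$, with $X$ from the oracle at $x$ and $Y$ from the oracle at $x+2d$. The interval *passes* if at least $s/50$ of the pairs satisfy $X\le Y$.

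> **Algorithm** BISECT
>
> 1. Start with the single interval $[0,q]$.
> 2. While some interval is untested, test it. If it does not pass, replace it by its two halves. Give up if this would require more than $2L$ tests in total.
> 3. Output the endpoints of the intervals in increasing order, followed by $\infty$.

### 4.3 Bounding the length and the number of samples

**Proof of Theorem 4.1:** Say that a test *errs* if it rejects an interval with $R\le e$ or passes an interval with $R>125$.

The two oracle errors change $\Pr(X\le Y)$ by at most $0.002$. By Lemma 4.2, a pair therefore satisfies $X\le Y$ with probability

- at least $1/(4e^2)-0.002>0.03$ if $R\le e$;
- at most $1/125+0.002=0.01$ if $R>125$.

Hoeffding's inequality [8] says that an average of $s$ independent indicators deviates from its mean by $\gamma$ or more in a given direction with probability at most $e^{-2s\gamma^2}$. The threshold of the test is $0.02$, so we take $\gamma=0.01$. Conditionally on the past, each test errs with probability at most $e^{-s/5000}\le\delta/(2L)$. At most $2L$ tests are run, so with probability at least $1-\delta$ none errs.

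Suppose that none errs. Then only bad intervals are bisected, so there are at most $N$ bisections and at most $2N+1$ intervals are ever created. By Lemma 3.2 we have $N+2\le L$, so the algorithm does not give up. Its output has length at most $N+2\le L$. Every finite step has passed its test and so has $R\le125$. The last step has $R\le2$ by (4).

Finally, every run uses at most $2L\cdot2s=16\lambda\sqrt q\,s$ samples. Since $\lambda\ge 2$, we have $\ln(2L)=\ln8+\ln\lambda+\frac12\ln q\le1.95\lambda$. Hence $s\le10^4(\lambda+\ln(1/\delta))$, which gives the stated bound. ∎

## 5 Leftover Proofs

It remains to prove Theorem 3.3. Throughout this section let $g:=\sqrt{q\ln n}$.

**Lemma 5.1.** $N\le9g+\lceil\log_2(nq)\rceil$.

**Proof:** Let $k:=\sqrt{q/\ln n}$. With $u_j$ as in the proof of Lemma 3.2, every bad interval $[jd,(j+1)d]$ belongs to at least one of three classes.

*Intervals with $j=0$.* There is at most one for each length $d>1/n$, so there are at most $\lceil\log_2(nq)\rceil$.

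*Intervals with $j\ge1$ and $u_j>k$.* By convexity, $-f'>k/d$ on $[0,jd]$. So the rectangle
$$\big((j-1)d,\;jd\big)\times\Big(\frac k{2d},\;\frac kd\Big)$$
lies under the graph of $-f'$. These rectangles are pairwise disjoint as $j$ and $d$ vary, and each has area $k/2$. By (3), the area under the graph is at most $q$. Hence the class has at most $2q/k=2g$ members.

*Intervals with $u_j\le k$.* By (5), at most $\min\{k,nd\}$ of these have length $d$. Also, there are only $q/d$ dyadic intervals of length $d$. Summing geometric series, the lengths $d\le k/n$ contribute at most $2k$ in total, and so do the lengths $d\ge q/k$. The number of remaining lengths is at most
$$1+\log_2(nq/k^2)=1+\log_2(n\ln n)\le1+2\ln n,$$
and each contributes at most $k$. Hence the class has at most $(5+2\ln n)k\le7g$ members. ∎

**Proof of Theorem 3.3:** Suppose first that $q>36\ln n$. Then $g>6\ln n\ge6$ and $g\ge\sqrt q\ge\log_2q$. By Lemma 5.1, the bisection schedule of Section 3 has length at most
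$$N+2\le9g+\log_2n+\log_2q+3\le9g+\frac g4+g+\frac g2\le11g.$$
In this case $11<4\ln q$, so the claimed bound holds.

Now suppose that $q\le36\ln n$. Between $0$ and $\infty$, insert the points $\beta_i$ defined by $f(\beta_i)=q-2i$, for all $i\ge1$ with $q-2i>f(\infty)$. Since $Z$ is non-increasing, every step satisfies $R(\beta,\beta')\le Z(\beta)/Z(\beta')\le e^2$. The length is at most $q/2+1\le3g+1\le4g$, and $4\le\min\{11,4\ln q\}$. ∎

## 6 Application to counting

For completeness we derive the counting result [13, Corollary 5.2], with smaller constants and $\lambda^2$ in place of $\lambda^5$. The variance calculation is due to Dyer and Frieze [3]. For this task alone, the bound of [4] is better than the one below.

**Corollary 6.1.** *Let $0<\varepsilon\le1$ and $\eta=\varepsilon^2/(2\cdot10^6\lambda^2\ln A)$. With at most $10^6\varepsilon^{-2}\lambda^2\ln A$ calls to an $\eta$-oracle, one can compute $\widehat S$ such that*
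$$\Pr\big(|\widehat S-Z(\infty)|\le\varepsilon Z(\infty)\big)\ge3/4.$$

**Proof:** Run BISECT with $\delta=1/8$, which uses at most $5\cdot10^5q\lambda^2$ samples. Give up unless it returns a schedule of length $\ell\le L$. Estimate each factor in (1) by the average of $r=\lceil4000L/\varepsilon^2\rceil$ fresh copies of the variable $W$ from (2). Let $\widehat S$ be $A$ times the product of these averages. This second stage uses at most $Lr\le10^5q\lambda^2/\varepsilon^2$ samples.

Suppose that the schedule is $125$-Chebyshev and that the second-stage samples are exact. By independence, $\mathrm E(\widehat S)=Z(\infty)$ and
$$\frac{\mathrm{Var}(\widehat S)}{Z(\infty)^2}\le\Big(1+\frac{124}r\Big)^{\ell}-1\le e^{\varepsilon^2/32}-1\le\frac{\varepsilon^2}{16}.$$
By Chebyshev's inequality, the estimate fails with probability at most $1/16$.

The actual second-stage samples can be coupled with exact ones so that all agree, except with probability at most $Lr\eta\le1/20$. The total failure probability is at most $1/8+1/16+1/20<1/4$. ∎

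## 7 Discussion

The algorithm uses its samples only through comparisons of energies. When no test errs, its output has length at most $N+2$. By Lemma 5.1 this is $O(\sqrt{(\ln A)\ln n}+\ln n)$, so BISECT itself attains the conjectured length whenever $A\ge n$.

The number of samples is within logarithmic factors of the worst-case length of the schedule. One of these factors comes from the union bound over the tests. We do not know whether $O(\sqrt{(\ln A)\ln n})$ samples suffice when $A\ge n$ and the failure probability is constant.
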